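# Optimal bounds for sequential Monte Carlo on mixture distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider sequential Monte Carlo (SMC) with $N$ particles along $n$ mixtures, with mixture weights at least $w$ and consecutive density ratios at most $\gamma$. Assuming only local Poincaré inequalities with constant $C$, we show that mutation time $4C(1+\log\gamma)$ makes both the mean squared error and the total variation error $O(n\gamma/(wN))$. The error and the time are optimal up to absolute constants. This improves the main theorem of Lee and Santana-Gijzen, and we also answer their two open questions. We allow unbounded density ratios and test functions. When modes correspond across levels, we replace $1/w$ by the cumulative growth of the weights, and we show that no bound polynomial in the classical bottleneck coefficient is possible.

## 1. Setting and previous results

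Let $\mu_1,\dots,\mu_n$, with $n\ge2$, be probability measures on a standard Borel space. Put $g_k=d\mu_{k+1}/d\mu_k$, and let $\gamma\in[1,\infty]$ be an upper bound for all the $g_k$. For $2\le k\le n$, the mutation kernel $P_k$ and its Dirichlet form $\mathcal E_k$ are of one of two types.

- *Continuous time.* $P_k=e^{t_kL_k}$ for a strongly continuous $\mu_k$-reversible Markov semigroup, and $\mathcal E_k(f)=\lim_{s\downarrow0}s^{-1}\langle f,f-e^{sL_k}f\rangle_{\mu_k}\in[0,\infty]$.
- *Discrete time.* $P_k=T_k^{t_k}$ for a $\mu_k$-reversible kernel $T_k$, and $\mathcal E_k(f)=\langle f,f-T_kf\rangle_{\mu_k}$.

We study SMC with multinomial resampling. Let $\eta_k$ be the empirical measure of the $N$ particles at level $k$. The particles at level 1 are i.i.d. with law $\mu_1$. Given the past, those at level $k+1$ are i.i.d. with law
$$\phi\mapsto \eta_k(g_kP_{k+1}\phi)/\eta_k(g_k).$$
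If all weights vanish, we resample uniformly. Put $Z_k=\prod_{j<k}\eta_j(g_j)$, which is the usual normalising-constant estimate divided by its true value. The two errors of interest are
$$\mathrm{MSE}=\sup_{\mu_n(f)=0,\ |f|\le1}\mathbb E\,\eta_n(f)^2,\qquad \mathrm{TV}=\sup_A|\mathbb E\,\eta_n(A)-\mu_n(A)|.$$
Note that $\mathrm{TV}^2\le\mathrm{MSE}$. The symbols $\lesssim,\gtrsim$ hide absolute constants only.

Our only mixing assumption is a local Poincaré inequality.

> **(LP)** Each $\mu_k$ is a mixture $\int\mu_k^i\,w_k(di)$, and for $k\ge2$ there is $C_k>0$ such that
> $$\int \operatorname{Var}_{\mu_k^i}(f)\,w_k(di)\le C_k\,\mathcal E_k(f)\qquad\text{for all } f\in L^2(\mu_k).$$

The components may overlap and are unknown to the algorithm. For finite mixtures, $w_k^i$ denotes the weights, $w$ their minimum over $k$ and $i$, and $M$ the largest number of components.

**The best previous bound.** Lee and Santana-Gijzen [1] work in continuous time, with finite mixtures and $\gamma<\infty$. They assume a decomposition $\mathcal E_k\ge\sum_iw_k^i\mathcal E_k^i$, which they verify for Langevin, Glauber and Metropolis dynamics. They also assume local log-Sobolev inequalities $\operatorname{Ent}_{\mu_k^i}(f^2)\le C_k^*\mathcal E_k^i(f)$. By linearisation, these assumptions imply (LP) with $C_k=C_k^*/2$. Their main theorem gives $\mathrm{MSE}\le\varepsilon$ when
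$$N\ge n\max\Big\{\frac{16\gamma M}{w\varepsilon},\ \frac{128\gamma^{35/8}M^{7/4}}{w^{15/8}}\Big\},\qquad t_k\ge2C_k^*\gamma^7. \tag{1}$$
For $\mathrm{TV}\le\varepsilon$ they need $\varepsilon^2$ in place of $\varepsilon$. To my knowledge, this is the best previous bound for general overlapping mixtures.

They ask whether boundedness of $g_k$ and $f$ can be relaxed. They also conjecture that, when modes correspond across levels, $w$ can be replaced by a "bottleneck coefficient" or a "total variation" of the weights.

**Other results.**

- For kernels confined to the cells of a partition, Mathews and Schmidler [2] obtain accuracy $\varepsilon$ with probability $3/4$ from $\tilde O((n\gamma/(w\varepsilon))^2)$ particles, given local mixing from warm starts.
- Schweizer [3] also treats kernels that do not move between modes. Paulin, Jasra and Thiery [4] allow limited movement and bound the asymptotic variance. Growth of the mode weights appears in both works.
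- Han, Iyer and Slepčev [5] treat Langevin SMC for low-temperature Gibbs measures.
- For general SMC, Golowich et al. [6] bound TV by $n\sqrt{K/N}$ plus tail terms, where $K$ is a coverage parameter.
- Under global mixing and bounded $\chi^2$-divergences, Le Fay, Chopin and Vihola [7] estimate the normalising constant to relative accuracy $\varepsilon$. With a spectral gap $\lambda$, they use $O(n^3/(\lambda\varepsilon^2))$ transitions of waste-free SMC. Their bound for standard SMC is quadratic in $n$, but it requires a $\beta$-mixing time, which a spectral gap does not control.

## 2. New results

For finite mixtures, define
$$\Gamma=\max_{k<n}\ \sup\{\mu_{k+1}(g_ku):\ 0\le u\le 4/w,\ \mu_{k+1}(u)\le1\},\qquad \Delta=\frac{n\Gamma}{wN}.$$
With $\chi^2=\max_k\mu_k((g_k-1)^2)$, we have
$$1\le\Gamma\le\min\{\gamma,\ 2+4\chi^2/w\}.$$
The lower bound follows by taking $u=1$. The $\chi^2$ bound follows from $g\le2+(g-2)_+$ and $g(g-2)_+\le(g-1)^2$.

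**Theorem 1.** *Assume (LP) with finite mixtures, in discrete or continuous time, and let $N\ge1$.*

*(a) If $\gamma<\infty$ and $t_k\ge4C_k(1+\log\gamma)$ for all $k$, then*
$$\mathrm{MSE}\le54\Delta,\qquad \mathrm{TV}\le30\Delta,\qquad \operatorname{Var}Z_n\le e^{12\Delta}-1.$$

*(b) Suppose only that $\Gamma<\infty$ and $t_k\ge4C_k(1+\log\min\{\gamma,N^2\})$ for all $k$. Then $\mathrm{MSE}+\mathrm{TV}\lesssim\Delta$. Moreover, there is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\lesssim\Delta$ and $\mathbb E[(Z_n-1)^2;\mathcal G]\lesssim\Delta$ such that, for every $f\in L^2(\mu_n)$ with $\mu_n(f)=0$,*
$$\mathbb E[\eta_n(f)^2;\mathcal G]\lesssim \Delta\,\mu_n(|f|)^2+\frac{\mu_n(f^2)}N .$$

In particular, under the assumptions of [1], condition (1) can be replaced by
$$N\ge\frac{54\,n\gamma}{w\varepsilon},\qquad t_k\ge2C_k^*(1+\log\gamma),$$
and this gives both $\mathrm{MSE}\le\varepsilon$ and $\mathrm{TV}\le\varepsilon$.

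Part (b) removes both boundedness assumptions. It also gives a new bound for $w=1$. If $\chi^2=O(1)$ and the kernels have spectral gap $\lambda$, standard SMC estimates the normalising constant to relative accuracy $\varepsilon$, with probability $3/4$, in $O(n^2\log(n/\varepsilon)/(\lambda\varepsilon^2))$ transitions.

The next theorem involves neither the minimum weight nor the number of components, which may be infinite.

**Theorem 2.** *Assume (LP) in continuous time, with the same index set at every level. Suppose that*
$$\mu_{k+1}^i\le\gamma_0\,\mu_k^i\ \text{ for all } i,k,\qquad w_{k+1}\le r_kw_k\ \text{ for all }k,$$
*and put $B=\prod_{k<n}r_k$. If $t_k\ge\frac12n\gamma_0C_k(2+\log N)^2$ for all $k$, then*
$$\mathrm{MSE}+\mathrm{TV}\lesssim\frac{n\gamma_0B}{N}.$$

For finite mixtures we can take $\log B=\sum_k\max_i\log(w_{k+1}^i/w_k^i)$, the total upward variation of the log-weights. The conjecture of [1] therefore holds in this form.

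The bottleneck coefficient of Woodard, Schmidler and Huber [8] is $1/b_*$, where
$$b_*=\max_i\prod_{k<n}\max\{1,\ w_{k+1}^i/w_k^i\}.$$
Since $B\le b_*^M$, Theorem 2 is polynomial in $b_*$ for fixed $M$. Part (iii) below shows that this exponent cannot be lowered below $M-1$.

**Theorem 3.** *There are continuous-time instances of (LP) with the following properties.*

*(i) **Particles.** Let $w\le1/4$, $2\le\gamma<\infty$, $n>2\lceil\log_\gamma(1/w)\rceil$, $N\ge1$ and $C_k,t_k>0$ be given. Some two-component instance with these parameters has*
$$\min\{\mathrm{MSE},\mathrm{TV}\}\gtrsim\min\Big\{1,\frac{n\gamma}{wN}\Big\}.$$
*Its modes correspond, with $\gamma_0=\gamma$ and $B=1/(2w)$.*

*(ii) **Time.** For $1<\gamma<\infty$, some instance with $w=1$ has $\mathrm{TV}\ge1/4$ whenever all $t_k\le C_k(\log\gamma)/80$ and $N\le\gamma^{(n-1)/4}/7$.*

*If $n-1\ge4\log(7N)$, some instance with $B=1$ and $\gamma_0=e$ has $\mathrm{TV}\ge1/4$ whenever all $t_k\le C_k(n-1)/(320\log(7N))$.*

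*(iii) **Bottleneck coefficient.** Let $M\ge2$ and $b\ge48M$. Some $M$-component instance with*
$$n=M,\quad \gamma=b,\quad\gamma_0=C_k=1,\quad b_*\le b,\quad \sum_{k,i}|w_{k+1}^i-w_k^i|\le4$$
*has $\mathrm{TV}\ge1/6$ whenever all $t_k\ge\log(24M)$ and $N\le(b/(24M))^{M-1}$.*

With $b=48M$, the instance in (iii) needs more than $2^{M-1}$ particles for all large mutation times. So no guarantee valid for all large $t_k$ can be polynomial in $n$, $M$, $\gamma$, $b_*$ and the ordinary total variation of the weights.

These lower bounds concern the algorithm of Section 1, not all samplers. The time in Theorem 2 has optimal dependence on $n$ up to logarithms. I do not claim that its dependence on $\gamma_0$ is optimal.

**Method.** The proof in [1] uses hypercontractivity to control products of propagated functions. We instead split each propagated function into bounded pieces according to their age, and old pieces are small in $L^2$. The martingale decomposition is standard [9], and second-moment recursions of the kind we use go back to [10, 11]. Lemma 4 uses the Faber–Krahn truncation idea familiar from spectral profile bounds [12].

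## 3. The martingale decomposition

Fix $\Lambda\in[1,\infty)$ and put $\tilde g_k=\min\{g_k,\Lambda\}$. In Sections 3 and 4, $\eta_k$ and $Z_k$ refer to the algorithm run with the weights $\tilde g_k$. For $\Lambda\ge\gamma$ this is the original algorithm. Define
$$\nu_k=Z_k\eta_k,\quad Q_k\phi=\tilde g_kP_{k+1}\phi,\quad Q_{j,k}=Q_j\cdots Q_{k-1},\quad h_{j,k}=Q_{j,k}1,$$
with $Q_{k,k}=I$.

Let $\mathcal F_k$ be generated by the first $k$ levels, with $\mathcal F_0$ trivial. Then $Z_k$ is bounded and $\mathcal F_{k-1}$-measurable, and
$$\mathbb E[\nu_{k+1}(\phi)\mid\mathcal F_k]=\nu_k(Q_k\phi).$$
Also $\mu_kQ_k\le\mu_{k+1}$. Hence $\mathbb E\nu_k=\mu_1Q_{1,k}\le\mu_k$, with equality if $\Lambda\ge\gamma$. In particular, $\mu_k$-null sets may be ignored when integrating against $\nu_k$. Norms of a function at level $k$ are always taken with respect to $\mu_k$.

Put $D_j(\phi)=\nu_j(\phi)-\mathbb E[\nu_j(\phi)\mid\mathcal F_{j-1}]$, and note that $D_j(1)=0$. Telescoping gives
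$$\nu_k(\phi)-\mathbb E\nu_k(\phi)=\sum_{j=1}^kD_j(Q_{j,k}\phi). \tag{2}$$
The particles at level $j$ are conditionally i.i.d. So the conditional covariance of $D_j(\phi)$ and $D_j(\psi)$ is $Z_j^2/N$ times the covariance of $\phi$ and $\psi$ for one particle. If $\phi,\psi\in L^2(\mu_j)$ are equal or both nonnegative, we may drop the product of the means and obtain
$$\mathbb E[D_j(\phi)D_j(\psi)\mid\mathcal F_{j-1}]\le\frac1N\,\mathbb E[Z_j\nu_j(\phi\psi)\mid\mathcal F_{j-1}]. \tag{3}$$

## 4. Proof of Theorem 1

Take $\Lambda=\gamma$ in part (a) and $\Lambda=\min\{\gamma,N^2\}$ in part (b). Put
$$\kappa=4/w,\qquad\theta=(e\Lambda)^{-2},\qquad\rho=\theta\sqrt\Lambda=e^{-2}\Lambda^{-3/2}.$$
In both parts, the assumption on $t_k$ says that $e^{-t_k/(2C_k)}\le\theta$.

### 4.1 Decay of the excess

**Lemma 4.** *For $0\le u\in L^2(\mu_k)$,*
$$\|(P_ku-\kappa\mu_k(u))_+\|_2\le\theta\|u\|_2.$$

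*Proof.* Drop the index $k$. Suppose that $f$ vanishes outside a set $A$ with $\mu(A)\le w/2$. Then $\mu^i(A)\le1/2$ for every $i$, so Cauchy–Schwarz gives $\mu^i(f)^2\le\mu^i(f^2)/2$. By (LP),
$$\mathcal E(f)\ge\|f\|_2^2/(2C). \tag{4}$$
Put $a=\kappa\mu(u)$. We may assume $a>0$.

In continuous time, let $u_s=e^{sL}u$ and $v_s=(u_s-a)_+$. Markov's inequality gives $\mu(v_s>0)\le w/4$. Since $u_s-a\le v_s$ and $v_s(u_s-a)=v_s^2$, we have
$$\langle v_s,u_s-e^{rL}u_s\rangle\ge\langle v_s,v_s-e^{rL}v_s\rangle.$$
For $s>0$ the function $u_s$ lies in the domain of $L$. Dividing by $r$, letting $r\downarrow0$ and using (4) gives
$$\frac d{ds}\|v_s\|_2^2=2\langle v_s,Lu_s\rangle\le-2\mathcal E(v_s)\le-\|v_s\|_2^2/C.$$
Hence $\|v_t\|_2\le e^{-t/(2C)}\|u\|_2$.

In discrete time, let $A=\{u>a\}\cup\{Tu>a\}$, so that $\mu(A)\le w/2$. The operator $T_A=1_AT1_A$ is self-adjoint, and (4) gives
$$|\langle f,T_Af\rangle|\le\langle1_A|f|,T(1_A|f|)\rangle\le e^{-1/(2C)}\|f\|_2^2.$$
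Thus $\|T_A\|\le e^{-1/(2C)}$. Since $(Tu-a)_+\le T_A(u-a)_+$, one step contracts $\|(u-a)_+\|_2$ by this factor. Because $\mu(Tu)=\mu(u)$, we can iterate with the same $a$. ∎

### 4.2 Decomposition by age

**Lemma 5.** *Let $0\le\phi\in L^2(\mu_k)$, $s=\mu_k(\phi)$ and $m=k-j\ge0$. There is a decomposition into nonnegative functions*
$$Q_{j,k}\phi=\phi_\circ+\phi_*,\qquad \phi_\circ=\phi_1+\dots+\phi_m,$$
*such that*
$$\|\phi_l\|_\infty\le\kappa\Lambda^ls,\qquad\|\phi_l\|_2\le\sqrt{\kappa\Lambda}\,\rho^{l-1}s,$$
$$\|\phi_\circ\|_2\le1.2\sqrt{\kappa\Gamma}\,s,\qquad\|\phi_*\|_2\le\rho^m\|\phi\|_2.$$
*If $\phi=1$ and $m\ge1$, then $\phi_*=0$.*

*Proof.* For $m=0$ take $\phi_*=\phi$. Suppose that $Q_{j+1,k}\phi$ has been decomposed. For each piece $v$, including the remainder, write
$$P_{j+1}v=\min\{P_{j+1}v,\ \kappa\mu_{j+1}(v)\}+v'.$$
Then $\|v'\|_\infty\le\|v\|_\infty$, and $\|v'\|_2\le\theta\|v\|_2$ by Lemma 4.

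Let $u$ be the sum of the minima. The pieces have total mass at most $s$, so $u\le\kappa s$ and $\mu_{j+1}(u)\le s$. The new first piece is $\phi_1=\tilde g_ju$. It is bounded by $\kappa\Lambda s$, and
$$\|\phi_1\|_2^2\le\kappa s\,\mu_{j+1}(\tilde g_ju)\le\kappa\min\{\Gamma,\Lambda\}s^2.$$

If $v$ was the $l$-th piece, the new $(l+1)$-th piece is $\tilde g_jv'$. If $v$ was the remainder, the new remainder is $\tilde g_jv'$. Multiplication by $\tilde g_j$ has norm at most $\Lambda$ on $L^\infty$, and norm at most $\sqrt\Lambda$ from $L^2(\mu_{j+1})$ to $L^2(\mu_j)$. This proves the bounds on $\phi_l$ and $\phi_*$. Summing them,
$$\|\phi_\circ\|_2\le\Big(\sqrt{\kappa\Gamma}+\frac{\sqrt{\kappa\Lambda}\,\rho}{1-\rho}\Big)s\le1.2\sqrt{\kappa\Gamma}\,s.$$
Finally, $v=1$ gives $v'=0$, which proves the last claim. ∎

At each level, define the norm
$$[\phi]=\|\phi\|_1+\delta\|\phi\|_2,\qquad\delta=\kappa^{-1/2}\Lambda^{-3/2}.$$

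**Lemma 6.** *For $j<k$ and nonnegative $\phi,\psi\in L^2(\mu_k)$,*
$$[\phi_\circ\psi_\circ]\le3\kappa\Gamma\,\mu_k(\phi)\mu_k(\psi),\qquad[h_{j,k}\,Q_{j,k}\phi]\le3\kappa\Gamma\,[\phi].$$

*Proof.* For the first bound, normalise $\mu_k(\phi)=\mu_k(\psi)=1$. Cauchy–Schwarz gives $\|\phi_\circ\psi_\circ\|_1\le1.44\kappa\Gamma$.

In each product $\phi_l\psi_{l'}$, bound the factor with the smaller index in $L^\infty$ and the other in $L^2$. There are at most $2r-1$ pairs with $\max\{l,l'\}=r$, and $\Lambda\rho\le e^{-2}$. Therefore
$$\delta\|\phi_\circ\psi_\circ\|_2\le\delta(\kappa\Lambda)^{3/2}\sum_{r\ge1}(2r-1)(\Lambda\rho)^{r-1}\le\kappa\,\frac{1+e^{-2}}{(1-e^{-2})^2}\le1.52\kappa.$$
Adding the two estimates gives the first bound.

Now take $\psi=1$, so that $\psi_\circ=h_{j,k}$. The first bound gives $[h_{j,k}\phi_\circ]\le3\kappa\Gamma\|\phi\|_1$. For the remainder, Lemma 5 and $h_{j,k}\le\Lambda^{k-j}$ give
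$$\|h_{j,k}\phi_*\|_1\le1.2\sqrt{\kappa\Gamma}\,\rho\|\phi\|_2\le\kappa\Gamma\delta\|\phi\|_2,$$
$$\|h_{j,k}\phi_*\|_2\le(\Lambda\rho)^{k-j}\|\phi\|_2\le\|\phi\|_2.$$
So $[h_{j,k}\phi_*]\le3\kappa\Gamma\delta\|\phi\|_2$, and the second bound follows. ∎

### 4.3 Second moments and part (a)

For nonnegative $\phi\in L^2(\mu_k)$, put $S_k(\phi)=\mathbb E[Z_k\nu_k(\phi)]$. Apply (2) to $\phi$ and to $1$. By (3) and $D_k(1)=0$,
$$S_k(\phi)\le\mu_k(\phi)+\frac1N\sum_{j<k}S_j(h_{j,k}\,Q_{j,k}\phi).$$
Let $\alpha=3\kappa\Gamma/N$, so that $n\alpha=12\Delta$. Since $1+\alpha\sum_{j<k}(1+\alpha)^{j-1}=(1+\alpha)^{k-1}$, Lemma 6 and induction on $k$ give
$$S_k(\phi)\le(1+\alpha)^{k-1}[\phi]. \tag{5}$$

If $|f|\le1$, then $|Q_{j,k}f|\le h_{j,k}$. Also $[h_{j,k}^2]\le3\kappa\Gamma$, by the first bound of Lemma 6 when $j<k$ and trivially when $j=k$. So (2), (3) and (5) give
$$\operatorname{Var}\nu_k(f)\le\frac1N\sum_{j\le k}S_j(h_{j,k}^2)\le(1+\alpha)^k-1\le V:=e^{12\Delta}-1. \tag{6}$$
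In particular, $\operatorname{Var}Z_k\le V$.

In part (a) there is no truncation, so $\mathbb E\nu_n=\mu_n$. Let $\mu_n(f)=0$ and $|f|\le1$, and write
$$\eta_n(f)=\nu_n(f)+(1-Z_n)\eta_n(f). \tag{7}$$
Squaring gives $\mathbb E\eta_n(f)^2\le4V$. Taking expectations in (7) and using Cauchy–Schwarz then gives $|\mathbb E\eta_n(f)|\le2V$. By convexity of the exponential,
$$\mathrm{MSE}\le\min\{1,4V\}\le\frac{12\Delta}{\log(5/4)}\le54\Delta,$$
$$\mathrm{TV}\le\min\{1,2V\}\le\frac{12\Delta}{\log(3/2)}\le30\Delta.$$
This proves (a).

### 4.4 Part (b)

We may assume $\Delta\le1/12$, since otherwise $\mathcal G=\emptyset$ works. Then $V\lesssim\Delta$ and $(1+\alpha)^n\le e$.

**The effect of truncation.** Let $A_j=\{g_j>\Lambda\}$. Let $\mathcal A_j$ be the event that some particle at level $j$ lies in $A_j$, and let $\mathcal A=\bigcup_{j<n}\mathcal A_j$. When driven by the same randomness, the truncated and original runs coincide outside $\mathcal A$. We claim that
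$$0\le1-\mathbb EZ_n\le8\Delta/N,\qquad\mathbb E[Z_n;\mathcal A]\le8\Delta. \tag{8}$$

This is trivial if $\Lambda=\gamma$, so let $\Lambda=N^2$. Markov's inequality gives
$$\Lambda\mu_j(A_j)\le\mu_{j+1}(A_j)\le\Gamma/\Lambda.$$
By Lemmas 4 and 5, $P_{j+1}h_{j+1,n}\le\kappa+e_j$ for some $e_j\ge0$ with
$$\mu_{j+1}(e_j)\le1.2\,\theta\sqrt{\kappa\Gamma}\le\kappa\Gamma/\Lambda.$$
Telescoping the sequence $\mu_j(h_{j,n})$ gives
$$1-\mathbb EZ_n=\sum_{j<n}\mu_j\big((g_j-\tilde g_j)P_{j+1}h_{j+1,n}\big)\le\sum_{j<n}\big(\kappa\mu_{j+1}(A_j)+\mu_{j+1}(e_j)\big)\le\frac{2n\kappa\Gamma}{N^2}.$$
This is the first claim in (8).

For the second, use $h_{j,n}\le\kappa\Lambda+g_je_j$ and $1_{\mathcal A_j}\le N\eta_j(A_j)$:
$$\mathbb E[Z_n;\mathcal A_j]=\mathbb E[\nu_j(h_{j,n});\mathcal A_j]\le\kappa\Lambda N\mu_j(A_j)+\mu_{j+1}(e_j)\le\frac{2\kappa\Gamma}N.$$
Summing over $j$ proves (8).

By (6) and (8), $\mathbb E(Z_n-1)^2\lesssim\Delta$. Hence
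$$\mathbb P(\mathcal A)\le\mathbb P(Z_n<1/2)+2\,\mathbb E[Z_n;\mathcal A]\lesssim\Delta.$$

**Bounded functions.** The measure $\mu_n-\mathbb E\nu_n$ is nonnegative, is dominated by $\mu_n$, and has mass at most $8\Delta/N$. So $|\mathbb E\nu_n(f)|\le8\Delta/N$ when $\mu_n(f)=0$ and $|f|\le1$. As in part (a), (6) and (7) give $\mathrm{MSE}+\mathrm{TV}\lesssim\Delta$ for the truncated run. Passing to the original run changes each error by at most $\mathbb P(\mathcal A)$.

**Unbounded functions.** Define
$$\mathcal G=\mathcal A^c\cap\{Z_n\ge1/2\}\cap\{Z_j\le2^{n-j+1}\text{ for all }j\}.$$
This event is the same for the two runs. Chebyshev's inequality gives $\mathbb P(Z_j>2^{n-j+1})\le V/4^{n-j}$. Therefore $\mathbb P(\mathcal G^c)\lesssim\Delta$.

Let $f\in L^2(\mu_n)$ with $\mu_n(f)=0$. Let $I_j=1\{Z_j\le2^{n-j+1}\}$, which is $\mathcal F_{j-1}$-measurable. On $\mathcal G$ we have $|\eta_n(f)|\le2|\nu_n(f)|$ and
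$$\nu_n(f)=\mathbb E\nu_n(f)+X,\qquad X:=\sum_jI_jD_j(Q_{j,n}f).$$
Cauchy–Schwarz for the measure $\mu_n-\mathbb E\nu_n$ gives $(\mathbb E\nu_n(f))^2\le8\Delta\,\mu_n(f^2)/N$.

For each $j$, apply Lemma 5 to $\phi=|f|$, so that $(Q_{j,n}f)^2\le2\phi_\circ^2+2\phi_*^2$. By (3), (5) and Lemma 6,
$$\begin{aligned}\mathbb EX^2&\le\frac2N\sum_j\Big(S_j(\phi_\circ^2)+2^{n-j+1}\rho^{2(n-j)}\mu_n(f^2)\Big)\\&\lesssim\Delta\,\mu_n(|f|)^2+\frac{\mu_n(f^2)}N.\end{aligned}$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Here $g_k\le\gamma_0r_k$, so we use Section 3 without truncation. Write $h_j=h_{j,n}$.

The first lemma needs no mixing assumption. A similar truncation appears in [6], with first term $n\sqrt{K/N}$. A stopping argument gives $nK/N$.

**Lemma 7.** *For every $K>0$,*
$$\mathrm{MSE}+\mathrm{TV}\lesssim\varepsilon_K:=\frac{nK}N+\sum_{j=1}^n\mu_j(h_j1_{\{h_j>K\}}).$$

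*Proof.* The process $H_j=\nu_j(h_j)$, with $H_0=1$, is a nonnegative martingale, and $H_n=Z_n$. Let $\tau$ be the first $j$ with $H_j>2$, or $n$ if there is none. For $|f|\le1$, put
$$W_f=\nu_\tau(Q_{\tau,n}f)-\mu_n(f)=\sum_j1_{\{\tau\ge j\}}D_j(Q_{j,n}f).$$
Split each $Q_{j,n}f$ over the sets $\{h_j\le K\}$ and $\{h_j>K\}$. This splits $W_f$ as $X+Y$. Since $|Q_{j,n}f|\le h_j$ and $\mathbb EZ_j=1$, (3) gives
$$\mathbb EX^2\le\frac KN\sum_j\mathbb E[1_{\{\tau\ge j\}}Z_jH_{j-1}]\le\frac{2nK}N.$$
The triangle inequality gives $\mathbb E|Y|\le2\sum_j\mu_j(h_j1_{\{h_j>K\}})$.

The function $\omega(x)=\min\{x^2,|x|\}$ satisfies $\omega(x+y)\le4x^2+2|y|$. Thus $\mathbb E\,\omega(W_f)\le8\varepsilon_K$.

Let $U=W_1=H_\tau-1$, and suppose now that $\mu_n(f)=0$. There are two cases.

- If $|U|\le1/2$, then $\tau=n$ and $W_f=(1+U)\eta_n(f)$. So $\eta_n(f)^2\le4\omega(W_f)$ and $|\eta_n(f)-W_f|\le\omega(U)+\eta_n(f)^2$.
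- If $|U|>1/2$, then $\eta_n(f)^2\le1\le4\omega(U)$ and $|\eta_n(f)-W_f|\le1+H_\tau\le10\,\omega(U)$.

Taking expectations bounds MSE. Since $\mathbb EW_f=0$, it also bounds TV. ∎

We use one external fact, **Stein's analyticity theorem** ([13, Chapter III]; see [14] for contractivity on a larger sector). Let $e^{sL}$ be a reversible Markov semigroup, let $1<p\le2$, and let $1/p+1/q=1$. Then $\|e^{zL}F\|_p\le\|F\|_p$ for all $F\in L^2$ and all complex $z$ with $|\arg z|<\pi/q$.

**Lemma 8.** *Let $q\ge2$, $1/p+1/q=1$, $2\le k<n$ and $t_k\ge\frac12n\gamma_0C_kq^2$. Then, for bounded $F\ge0$,*
$$\mu_{k+1}((P_kF)^p)\le r_k(1+1/n)\,\mu_k(F^p).$$

*Proof.* Normalise $\mu_k(F^p)=1$. Write $t=t_k$, $F_t=P_kF$, $x=\|F_t\|_p\in(0,1]$ and $v=F_t^{p/2}$.

We first bound $\mathcal E_k(v)$. The function
$$\Phi(z)=x^{1-p}\mu_k(F_t^{p-1}e^{zL_k}F)$$
is analytic for $\operatorname{Re}z>0$, and $\Phi(t)=x$. By Stein's theorem and Hölder's inequality, $|\Phi|\le1$ on the open disc about $t$ of radius $t\sin(\pi/q)\ge2t/q$. The Schwarz–Pick lemma gives
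$$\langle-L_kF_t,F_t^{p-1}\rangle\le|\Phi'(t)|\le\frac q{2t}(1-x^2)\le\frac qt(1-x^p).$$

For $y,z\ge0$, Cauchy–Schwarz applied to $\int_z^ys^{p/2-1}ds$ gives the Stroock–Varopoulos inequality
$$(y^{p/2}-z^{p/2})^2\le\frac{pq}4(y-z)(y^{p-1}-z^{p-1}).$$
Apply it to $y=F_t(\xi)$ and $z=F_t(\xi')$, integrate against $(2s)^{-1}\mu_k(d\xi)e^{sL_k}(\xi,d\xi')$, and let $s\downarrow0$. Since $p\le2$,
$$\mathcal E_k(v)\le\frac q2\langle-L_kF_t,F_t^{p-1}\rangle\le\frac{q^2}{2t}(1-x^p). \tag{9}$$

We now change measure within each component. With $m_i=\mu_k^i(v)$,
$$v^2\le(1+1/n)\big(m_i^2+n(v-m_i)^2\big).$$
Therefore
$$\mu_{k+1}^i(v^2)\le(1+1/n)\big(\mu_k^i(v^2)+n\gamma_0\operatorname{Var}_{\mu_k^i}(v)\big).$$
Integrate against $w_{k+1}\le r_kw_k$, and use (LP) and (9):
$$\mu_{k+1}(v^2)\le r_k(1+1/n)\big(x^p+n\gamma_0C_k\mathcal E_k(v)\big)\le r_k(1+1/n).\qquad∎$$

*Proof of Theorem 2.* Take $q=2+\log N$ and put $u_k=P_kh_k$. Then $u_n=1$ and $h_k=g_ku_{k+1}$. Reversibility gives
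$$\mu_k(u_kF)=\mu_{k+1}(u_{k+1}P_kF).$$
By Lemma 8 and duality, $\|u_k\|_q\le(r_k(1+1/n))^{1/p}\|u_{k+1}\|_q$. Since $q/p=q-1$ and every $r_k\ge1$, for $j<n$ we get
$$\mu_j(h_j^q)\le(\gamma_0r_j)^{q-1}\mu_{j+1}(u_{j+1}^q)\le(e\gamma_0B)^{q-1}.$$
The final bound also holds for $j=n$. With $K=e^2\gamma_0B$, it follows that
$$\mu_j(h_j1_{\{h_j>K\}})\le e^{-(q-1)}\le1/N.$$
Lemma 7 completes the proof. ∎

## 6. Proof of Theorem 3

### (i) Particles

We let resampling noise accumulate in a light mode, and then raise the weight of that mode to $1/2$.

**Construction.** Put $\ell=\lceil\log_\gamma(1/w)\rceil$, $m=n-\ell$ and $\gamma'=\min\{\gamma,N\}$. Then $m\ge\max\{2,n/2\}$. Let $\pi$ be the law on $\{1/2,\gamma'\}$ with mean 1. It gives $\gamma'$ probability $1/(2\gamma'-1)$, so its second moment is at least $\gamma'/2$.

A state is $(\sigma,x_1,\dots,x_{m-1})$, and $\mu_1=\mathrm{Bernoulli}(w)\otimes\pi^{\otimes(m-1)}$. Set
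$$g_k=x_k\quad(k<m),\qquad g_k\propto R^\sigma\quad(m\le k<n),\qquad R^\ell=\frac{1-w}w.$$
Then $1<R\le\gamma$, every $g_k\le\gamma$, and $\mu_n(\sigma)=1/2$. The components are the conditional laws given $\sigma$. The minimum weight is $w$, and we may take $\gamma_0=\gamma$ and $B=1/(2w)$.

Let $\Pi_k$ keep $\sigma$ and redraw the other coordinates from $\mu_k$. The generator $L_k=\lambda(\Pi_k-I)$ satisfies (LP) for $\lambda\ge1/C_k$. Its run agrees with the run using $P_k=\Pi_k$ except with probability at most $N\sum_ke^{-\lambda t_k}$. We may take $\lambda$ arbitrarily large, so it suffices to treat $P_k=\Pi_k$.

**The genealogy.** The particle weights before level $m$ are i.i.d. with law $\pi$. So the genealogy up to level $m$ is independent of the initial labels $\sigma_1,\dots,\sigma_N$. Let $a_i$ be the fraction of level-$m$ particles descended from initial particle $i$. Then
$$Y:=\eta_m(\sigma)/w=\sum_ia_i\sigma_i/w,\qquad\mathbb EY=1.$$

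Put $s=\min\{1,m\gamma'/N\}=\min\{1,m\gamma/N\}$. If $G_1,\dots,G_N$ are i.i.d. with law $\pi$, two distinct particles share a parent with probability
$$N\,\mathbb E\frac{G_1^2}{(G_1+\dots+G_N)^2}\ge\frac{N\gamma'/2}{(\gamma'+N-1)^2}\ge\frac{\gamma'}{8N}.$$
The first inequality uses $G_1\le\gamma'$ and Jensen's inequality. Now $\mathbb E\sum_ia_i^2$ is the probability that two uniformly sampled level-$m$ particles have the same initial ancestor. Hence
$$\mathbb E\sum_ia_i^2\ge1-\Big(1-\frac{\gamma'}{8N}\Big)^{m-1}\gtrsim s.$$

Given all the particle weights, parents are chosen independently, each with probability at most $2\gamma'/N$. Sample four level-$m$ particles uniformly with replacement, and reveal their ancestral lines one at a time. By a union bound over levels, each new line meets the earlier ones with conditional probability at most $\min\{1,6m\gamma'/N\}\le6s$. Therefore
$$\mathbb E\sum_ia_i^4\le(6s)^3,\qquad\mathbb E\Big(\sum_ia_i^2\Big)^2\le(6s)^2.$$

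Put $d=s/w$. Independence of the labels gives
$$\mathbb E(Y-1)^2=\frac{1-w}w\,\mathbb E\sum_ia_i^2\gtrsim d,$$
$$\mathbb E(Y-1)^4\le w^{-3}\,\mathbb E\sum_ia_i^4+3w^{-2}\,\mathbb E\Big(\sum_ia_i^2\Big)^2\lesssim d^3+d^2.$$
By Hölder's inequality,
$$(\mathbb E|Y-1|)^2\ge\frac{(\mathbb E(Y-1)^2)^3}{\mathbb E(Y-1)^4}\gtrsim\frac d{1+d}\gtrsim\min\Big\{1,\frac{n\gamma}{wN}\Big\}. \tag{10}$$

**Amplification.** For $k\ge m$ we have $\mathbb E[\eta_{k+1}(\sigma)\mid\mathcal F_k]=\varphi(\eta_k(\sigma))$, where $\varphi(x)=Rx/(1-x+Rx)$. This function is increasing and concave. Put $\beta=1-2w\in[1/2,1)$. Repeated use of Jensen's inequality gives
$$\mathbb E[\eta_n(\sigma)\mid\mathcal F_m]\le\varphi^{\circ\ell}(wY)=\frac12+\frac{Y-1}{2(1+\beta Y)}.$$
Using $\mathbb EY=1$ and Cauchy–Schwarz, we conclude that
$$\mathrm{MSE}\ge\frac{\mathbb E(1-Y)_+^2}{16}\ge\frac{(\mathbb E|Y-1|)^2}{64},$$
$$\mathrm{TV}\ge\mathbb E\frac{1-Y}{2(1+\beta Y)}=\frac\beta{2(1+\beta)}\,\mathbb E\frac{(Y-1)^2}{1+\beta Y}\ge\frac{(\mathbb E|Y-1|)^2}{12}.$$
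Together with (10), this proves (i).

### (ii) Time

For $a>0$, let $\mu_k(dx)=\frac12e^{-|x-(k-1)a|}dx$ on $\mathbb R$. Use the Langevin diffusion
$$dX=-\operatorname{sgn}(X-(k-1)a)\,dt+\sqrt2\,dW,$$
whose Dirichlet form is $\mathcal E_k(f)=\mu_k(f'^2)$. Suppose that
$$t_k\le a/20\ \text{ for all }k,\qquad(n-1)a\ge4\log(7N). \tag{11}$$

The drift is at most 1, so $P_ke^{4x}\le e^{20t_k}e^{4x}$. Also $e^{-a}\le g_k\le e^a$. Hence
$$\mathbb E[\eta_{k+1}(e^{4x})\mid\mathcal F_k]\le e^{3a}\eta_k(e^{4x}).$$
With probability at least $7/8$, every initial particle is at most $\log(4N)$. For $A=[(n-1)a,\infty)$, Markov's inequality therefore gives
$$\mathbb E\eta_n(A)\le\tfrac18+(4N)^4e^{-(n-1)a}\le\tfrac14.$$
Since $\mu_n(A)=1/2$, condition (11) implies $\mathrm{TV}\ge1/4$.

The Laplace law of scale $c$ satisfies a Poincaré inequality with constant $4c^2$ [15]. Taking a single component, $C_k=4$ and $a=\log\gamma$ proves the first assertion.

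For the second assertion, take $a=4\log(7N)/(n-1)\le1$. Consider the identity of characteristic functions
$$\frac1{1+\xi^2}=\frac1{1+a^2\xi^2}\Big(a^2+\frac{1-a^2}{1+\xi^2}\Big).$$
It represents $\mu_k$ as a mixture of Laplace laws of scale $a$ centred at $i+(k-1)a$. The index $i$ has law $a^2\delta_0+(1-a^2)\mu_1$, which does not depend on $k$. Thus $B=1$, $\gamma_0=e$ and $C_k=4a^2$. The stated bound on $t_k$ equals $a/20$, so (11) holds.

### (iii) The bottleneck coefficient

In this example each mode grows only once, but mutation passes its error on to the mode that grows next.

**Construction.** Put $J=M-1$, $\zeta=1/(24M)$ and $R=\zeta b\ge2$. On $\{0,\dots,J\}$, define masses
$$m_1(0)=1,\qquad m_1(i)=R^{i-J}/b\quad(1\le i\le J).$$
For $1\le k\le J$, obtain $m_{k+1}$ from $m_k$ by multiplying the mass of state $k$ by $b$. Let $\mu_k\propto m_k$. The total masses increase with $k$ and lie in $[1,3]$, so $\mu_n(\{J\})\ge1/3$.

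The components are the point masses, so (LP) holds trivially and $\gamma_0=1$. At step $k$, only the weight of state $k$ increases. It increases by a factor at most $b$ and by an amount at most $R^{k-J}$. Thus $g_k\le b$, $b_*\le b$ and $\sum_{k,i}|w_{k+1}^i-w_k^i|\le4$.

For $2\le k\le J$, let $L_k=\Pi_k-I$. Here $\Pi_k$ redraws a state in $\{k-1,k\}$ from $\mu_k$ conditioned on that pair, and fixes all other states. Let $L_n=0$. Since $m_k(k)/m_k(k-1)=\zeta$ and $e^{-t_k}\le\zeta$, we have
$$P_k(k-1,k)\le\zeta,\qquad P_k(k,k)\le2\zeta\qquad(2\le k\le J).$$

**Failure.** The unnormalised weight $G_k=m_{k+1}/m_k$ is at least 1. So for $\phi\ge0$,
$$\mathbb E[\eta_{k+1}(\phi)\mid\mathcal F_k]\le\eta_k(G_kP_{k+1}\phi).$$
Iterate this inequality. State 0 cannot reach $J$. From a state $i\ge1$ there is exactly one path to $J$: it stays at $i$ through level $i$, and then occupies state $k$ at level $k$ for $i\le k\le J$. Consequently, on the event that no initial particle is in state 1,
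$$\mathbb E[\eta_n(\{J\})\mid\mathcal F_1]\le\sum_{i=2}^J2\zeta b\,R^{J-i}\,\eta_1(\{i\}).$$
Since $\mu_1(\{i\})\le R^{i-J}/b$, the right side has expectation at most $2\zeta M=1/12$.

If $N\le R^J$, the probability that some initial particle is in state 1 is at most $NR^{1-J}/b\le\zeta$. Hence $\mathbb E\eta_n(\{J\})\le1/6$, and so $\mathrm{TV}\ge1/6$. ∎
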